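\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\dee}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Zeroes of Dirichlet series past the critical line]{The number of zeroes of a Dirichlet series that continues past the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(s)=\sum_{n\ge1}a_nn^{-s}$ have bounded coefficients, and suppose that $F$ continues with polynomial growth to $\Re(s)\ge1/2-\delta$ when $\Im(s)$ is large. We prove that if $a_n$ has a non-zero mean value then, for each $\sigma\in(1/2-\delta,1/2)$, the number of zeroes of $F$ with $\Re(s)\ge\sigma$ and $T\le\Im(s)\le2T$ has exact order $T\log T$. This removes the factor $\log\log T$ from a lower bound of Balasubramanian and Ramachandra. The same conclusion holds if $|a_n|$ is bounded below on average over the integers without small prime factors, and thus whenever $a_n=\pm1$. Neither an Euler product nor a functional equation is assumed.
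\end{abstract}

\maketitle

\section{Introduction}

\subsection{A heuristic count of zeroes}
The Riemann zeta function has $\asymp T\log T$ zeroes up to height $T$. The usual proof uses the functional equation, but there is a reason to expect the same count for much more general series
\[
F(s)=\sum_{n=1}^\infty\frac{a_n}{n^s}.
\]
Suppose that the $a_n$ have size about $1$, and that $F$ continues to some line $\Re(s)=\sigma<1/2$. For $0<\alpha<1$, the terms with $n\asymp T^\alpha$ have mean square about $T^{\alpha(1-2\sigma)}$ on the segment $[\sigma+iT,\sigma+2iT]$. If this reflects their typical size, then $\log|F|$ should have average $\gg\log T$ on the segment. Littlewood's lemma would then produce $\gg T\log T$ zeroes to its right.

The weak point is the passage from mean square to typical size. Because of the small primes, the mean square of a Dirichlet polynomial can come from a vanishing proportion of the points. Harper \cite{Harper} showed that this happens even when $a_n=1$ for all $n$. Two kinds of functions are free of this defect: sums over integers without small prime factors, and functions of constant modulus. We will show that $F$ is often large by correlating it with functions of these two kinds.

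\subsection{The class of series $\CD(\delta)$}
Let $0<\delta\le1/2$. We write $F\in\CD(\delta)$ if the $a_n$ are complex numbers, not all zero, with $|a_n|\le1$, and if there are $A\ge1$ and $t_0\ge2$ such that $F$ extends holomorphically to a neighbourhood of the region $\sigma\ge1/2-\delta$, $t\ge t_0$, with
\begin{equation}\label{eq:growth}
|F(\sigma+it)|\le t^A\qquad(\sigma\ge1/2-\delta,\ t\ge t_0).
\end{equation}
Any bounded sequence can be rescaled so that $|a_n|\le1$. We let $N_F(\sigma,T)$ be the number of zeroes $\beta+i\gamma$ of $F$ with $\beta\ge\sigma$ and $T\le\gamma\le2T$. Zeroes are always counted with multiplicity.

\subsection{New results}
Our main theorem concerns sequences with a non-zero mean value.

\begin{theorem}\label{thm:mean}
Let $F\in\CD(\delta)$, and assume that $\sum_{n\le x}a_n=(\kappa+o(1))x$ as $x\to\infty$, for some $\kappa\ne0$. Then, for each fixed $\sigma\in(1/2-\delta,1/2)$ and all large $T$,
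\[
N_F(\sigma,T)\asymp_{F,\sigma}T\log T.
\]
\end{theorem}

The second theorem makes no assumption on the arguments of the $a_n$. Let $P^-(n)$ be the least prime factor of $n$, with $P^-(1)=\infty$.

\begin{theorem}\label{thm:sifted}
Let $F\in\CD(\delta)$, and assume that for some $\eta\in(0,1)$ and all large $x$ we have
\begin{equation}\label{eq:sifted}
\sum_{\substack{n\le x\\P^-(n)>n^\eta}}|a_n|\gg\frac{x}{\log x}.
\end{equation}
Then the conclusion of Theorem \ref{thm:mean} holds.
\end{theorem}

Condition \eqref{eq:sifted} is satisfied if $|a_p|\gg1$ for a positive proportion of the primes.

When $\sum_{n\le x}a_n=\kappa x+O(x^\theta)$ with $0\le\theta<1/2$, partial summation gives \eqref{eq:growth} for every $\delta<1/2-\theta$. The two theorems therefore have the following consequence.

\begin{corollary}\label{cor}
Let $0\le\theta<\sigma<1/2$. We have $N_F(\sigma,T)\asymp T\log T$ for all large $T$ in each of the following cases:
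\begin{enumerate}
\item[(a)] $a_n$ is bounded and $\sum_{n\le x}a_n=\kappa x+O(x^\theta)$ with $\kappa\ne0$;
\item[(b)] $|a_n|=1$ for all $n$ and $\sum_{n\le x}a_n=O(x^\theta)$.
\end{enumerate}
\end{corollary}

For example, part (a) applies to $\sum_{n\in\mathcal A}n^{-s}$ for every set $\mathcal A\subseteq\N$ whose counting function is $\kappa x+O(x^\theta)$ with $\kappa>0$.

\begin{rem*}
The abscissa $1/2$ cannot be increased, because $N_\zeta(\sigma,T)=o(T)$ for every $\sigma>1/2$. We do not know whether the hypotheses of the two theorems can be replaced by the single weaker condition $\sum_{n\le x}|a_n|^2\gg x$.
\end{rem*}

\subsection{Relation to earlier work}
The problem of counting zeroes without a functional equation was studied by Balasubramanian and Ramachandra in a long series of papers. Under very weak conditions on the size of the coefficients, Ramachandra \cite{R7} proved that $N_F(\sigma,T)\gg T^{1-\varepsilon}$. The expected order $T\log T$ was reached under much stronger conditions, such as $\sum_{n\le x}a_n=x+O(1)$; see \cite{BR3,BR6,BR14}. For bounded coefficients with $\sum_{n\le x}a_n=x+O(x^\theta)$, the lower bound in \cite{BR14} is
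\[
N_F(\sigma,T)\gg\frac{T\log T}{\log\log T}.
\]
To our knowledge, this has not been improved. Corollary \ref{cor}(a) closes the gap, and Theorem \ref{thm:mean} shows that, once $F\in\CD(\delta)$, no error term is needed for the mean value. The papers just cited also allow the integers $n$ to be replaced by nearby real numbers. Our proofs use the factorization of integers and do not cover that extension.

We keep the outline of Balasubramanian and Ramachandra: one finds many well-spaced points where $|F|$ exceeds a power of $T$, and each such point has $\gg\log T$ zeroes near it. The latter fact, Lemma \ref{lem:zeroes} below, is due to them. What is new is that we find $\gg T$ such points.

Several familiar devices enter the argument. Nested ranges of primes with increasing reciprocal sums were used by Matom\"aki and Radziwi\l\l\ \cite{MR}, and the accompanying second moment bound is of Tur\'an--Kubilius type. Integration against the phase in the functional equation of $\zeta$ is classical; compare Soundararajan \cite{Sound}. Sifting out small primes to avoid logarithmic losses was used systematically, near $s=1$, by Koukoulopoulos \cite{K13,K26}.

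\section{Preliminary estimates}

Throughout, $F\in\CD(\delta)$ is fixed and $T$ is sufficiently large. Implied constants may depend on $F$ and $\delta$ unless we say otherwise. We write $|\CE|$ for the Lebesgue measure of a set $\CE$, and we put
\[
\|g\|_q=\sup_{y\in\R}\bigg(\frac1T\int_y^{y+T}|g(t)|^q\dee t\bigg)^{1/q}.
\]
The mean value theorem of Montgomery and Vaughan \cite{MV} gives, with an absolute constant,
\begin{equation}\label{eq:MV}
\bigg\|\sum_rc_re^{i\lambda_rt}\bigg\|_2^2\ll\sum_r|c_r|^2
\end{equation}
for any finite set of real numbers $\lambda_r$ that are at least $1/T$ apart. In particular, it applies to Dirichlet polynomials of length at most $T$. We set
\[
\sigma_1=\frac12-\frac\delta2\qquad\text{and}\qquad c=\frac{\delta}{200}.
\]

\begin{lemma}\label{lem:zeroes}
\begin{enumerate}
\item[(a)] There is $R=R(F,\delta)$ such that, if $t\in[T/2,3T]$ and $|F(\sigma_1+it)|\ge T^c$, then $F$ has $\gg\log T$ zeroes $\beta+i\gamma$ with $\beta>1/2-\delta$ and $|\gamma-t|\le R$.
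\item[(b)] For fixed $\sigma\in(1/2-\delta,1/2)$, we have $N_F(\sigma,T)\ll_\sigma T\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_0$ be the least $n$ with $a_n\ne0$. Choose $\sigma_*\ge4$ so that $|F(s)n_0^s/a_{n_0}-1|\le1/2$ for $\Re(s)\ge\sigma_*-2$. Put $s_0=\sigma_*+it$ and $R=\sigma_*-1/2+\delta$. Then $|F(s)|\asymp1$ for $|s-s_0|\le2$, while $|F(s)|\le(4T)^A$ for $|s-s_0|\le R$.

(a) Let $\rho_1,\dots,\rho_m$ be the zeroes in the disc $|s-s_0|<R$, and write $F=BG$, where
\[
B(s)=\prod_{j=1}^m\frac{R(s-\rho_j)}{R^2-\overline{(\rho_j-s_0)}(s-s_0)}.
\]
We have $|B|\le1$ in the disc and $|B|=1$ on its boundary. Thus $G$ has no zeroes in the disc and satisfies $|F|\le|G|\le(4T)^A$ there. Since $|\rho_j-s_0|\ge2$, we also have $|B(s)|\ge(R+1)^{-m}$ for $|s-s_0|\le1$.

Let $g=\log(G/G(s_0))$, with $g(s_0)=0$. Then $\Re(g)\le O(\log T)$ in the whole disc, and $\Re(g)\le O(m+1)$ for $|s-s_0|\le1$. By the Borel--Carath\'eodory theorem,
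\[
\max_{|s-s_0|=1/2}|g(s)|\ll m+1,\qquad
\max_{|s-s_0|=R-\delta/4}|g(s)|\ll\log T.
\]
The point $\sigma_1+it$ is at distance $R-\delta/2$ from $s_0$. Hadamard's three circles theorem therefore gives a constant $\nu=\nu(R,\delta)\in(0,1)$ such that
\[
c\log T\le\log|G(\sigma_1+it)|\ll m+1+(m+1)^\nu(\log T)^{1-\nu}.
\]
Hence $m\gg\log T$.

(b) For a small enough constant $h>0$, the rectangle $\sigma\le\beta\le\sigma_*$, $|\gamma-t|\le h$ lies in a disc with centre $s_0$ and fixed radius less than $R$. By Jensen's formula, it contains $O_\sigma(\log T)$ zeroes. There are no zeroes with $\beta>\sigma_*$, so it remains to sum over $O_\sigma(T)$ values of $t$.
\end{proof}

Next, we extract from $F$ a Dirichlet polynomial using only an interval of bounded length. This is possible because the polynomial is allowed to extend over $\asymp\log T$ dyadic ranges.

\begin{lemma}\label{lem:block}
There is a weight $w:\N\to[0,1]$, equal to $1$ on $[T^{1/20},T^{4/5}]$ and to $0$ on $(T^{9/10},\infty)$, such that
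\[
D(t)=\sum_n\frac{a_nw(n)}{n^{1/2+it}}
\]
has the following property. There is $H=H(A)$ such that, if $t\in[T-1,2T+1]$ and $|D(t)|>T^{-c}$, then $|F(\sigma_1+it')|\ge T^c$ for some $t'$ with $|t'-t|\le H$.
\end{lemma}

\begin{proof}
Let $\lambda=10^{-5}\log T$ and $U=[\frac1{40}\log T,\frac{17}{20}\log T]$, and put
\[
w^*(n)=\frac1{\sqrt{4\pi\lambda}}\int_Ue^{-(u-\log n)^2/(4\lambda)}\dee u,\qquad
\Phi(z)=e^{\lambda z^2}\int_Ue^{uz}\dee u.
\]
Then $w^*(n)=\frac1{2\pi i}\int_{(1)}\Phi(z)n^{-z}\dee z$.

The Gaussian density above has mass at most $2e^{-v^2/(4\lambda)}$ at distance $\ge v$ from its centre. For $T^{1/20}\le n\le T^{4/5}$, we may take $v=\frac1{40}\log T$ and obtain $w^*(n)=1+O(T^{-2})$. For $n>T^{9/10}$, the distance from $\log n$ to $U$ is at least $\max\{\frac1{20}\log T,\frac1{18}\log n\}$, so $w^*(n)\ll n^{-3}$. Define $w$ to be $1$ in the first range, $0$ in the second, and $w^*$ elsewhere. Then
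\[
D(t)=\frac1{2\pi i}\int_{(1)}F(1/2+it+z)\Phi(z)\dee z+O(1/T).
\]

For $z=x+iy$ with $|x|\le1$, we have $|\Phi(z)|\le T^{1-10^{-5}y^2}$. Let $H^2=10^5(A+2)$. We truncate the integral at $|y|=H$ and move the remaining segment to $x=-\delta/2$. By \eqref{eq:growth}, the tails and the horizontal segments contribute $O(1/T)$. On the new segment,
\[
|\Phi(z)|\ll e^{\lambda\delta^2/4}T^{-\delta/80}\le T^{-\delta/90}.
\]
Consequently,
\[
D(t)\ll T^{-\delta/90}\max_{|t'-t|\le H}|F(\sigma_1+it')|+1/T.
\]
Since $\delta/90>2c$, the lemma follows.
\end{proof}

From now on, $D$ is the polynomial of Lemma \ref{lem:block}, and
\[
\CE=\Big\{t\in[T,2T]:\max_{|\tau|\le1}|D(t+\tau)|>T^{-c}\Big\},\qquad \CG=[T,2T]\setminus\CE.
\]

\begin{lemma}\label{lem:reduction}
If $|\CE|\gg T$, then $N_F(1/2-\delta,T)\gg T\log T$.
\end{lemma}

\begin{proof}
Let $C=H+R+1$. By Lemmas \ref{lem:block} and \ref{lem:zeroes}(a), for each $t\in\CE$ there are $\gg\log T$ zeroes with $\beta>1/2-\delta$ and $|\gamma-t|\le C$. Integrate this count over $t\in\CE\cap[T+C,2T-C]$. Every zero that occurs has $T\le\gamma\le2T$, and it occurs for a set of $t$ of measure at most $2C$.
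\end{proof}

The upper bounds in Theorems \ref{thm:mean} and \ref{thm:sifted} are given by Lemma \ref{lem:zeroes}(b). For the lower bounds, we may replace $\delta$ by the smaller number $1/2-\sigma$. Thus, in both theorems, it suffices to prove that
\begin{equation}\label{eq:goal}
|\CE|\gg T.
\end{equation}

Our last lemma provides the test function for Theorem \ref{thm:mean}. Fix a smooth $\phi:\R\to[0,1]$, supported in $[1,2]$, with $\int\phi\ge1/2$, and let $\vartheta(t)=t\log(t/2\pi)-t$.

\begin{lemma}\label{lem:phase}
Uniformly for $k\in\N$, we have
\[
\int_T^{2T}\phi(t/T)e^{i\vartheta(t)}k^{-it}\dee t=2\pi e^{i\pi/4}\sqrt k\,\phi(2\pi k/T)+O(T^{-1/2}).
\]
\end{lemma}

\begin{proof}
The integral equals $T\int\phi(v)e^{iT\Psi(v)}\dee v$, where $v_0=2\pi k/T$ and $\Psi(v)=v\log(v/v_0)-v$. Here $\Psi'(v)=\log(v/v_0)$ and $\Psi''(v)=1/v$. If $v_0\notin[1/2,3]$, then $|\Psi'|\ge\log(3/2)$ on $[1,2]$, and two integrations by parts bound the original integral by $O(1/T)$. For $v_0\in[1/2,3]$, the stationary phase formula \cite[Theorem 7.7.5]{Hormander} gives, uniformly in $v_0$,
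\[
\int\phi(v)e^{iT\Psi(v)}\dee v=e^{iT\Psi(v_0)+i\pi/4}\sqrt{\frac{2\pi v_0}{T}}\,\phi(v_0)+O(T^{-3/2}).
\]
Finally, $e^{iT\Psi(v_0)}=e^{-2\pi ik}=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}}

Lemma \ref{lem:phase} detects the mean value of the coefficients with $k\asymp T$, whereas $D$ stops at $T^{9/10}$. We bridge this gap in stages. At each stage we multiply by a sum over primes, which moves the coefficients towards $T$, and then cut the result down to a narrower range below $T$. The mean value is preserved, and we will show that the polynomial remains small near $\CG$.

In this section the implied constants are absolute, unless a dependence is indicated by a subscript.

\subsection*{The construction}
Let $L_1$ be a large constant, to be chosen in terms of $\kappa$, and let $T$ be large in terms of $F$, $\delta$ and $L_1$. Put $L_{j+1}=L_j^4$, and let $J\ge2$ be the least index with $L_J^3\ge\log T$. Thus
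\begin{equation}\label{eq:LJ}
L_{J-1}<(\log T)^{1/3}\le L_J<(\log T)^{4/3}.
\end{equation}
Consider the disjoint sets of primes
\[
\CP_j=\{p:L_j<\log p\le L_j^2\}\quad(1\le j<J),\qquad
\CP_J=\{p:T^{1/5}<p\le T^{1/4}\},
\]
and let $\ell_j=\sum_{p\in\CP_j}1/p$. By Mertens' theorem, $\ell_j=\log L_j+O(1)\ge4^j$ for $j<J$, and $\ell_J=\log(5/4)+o(1)\ge1/5$. Hence
\begin{equation}\label{eq:ell}
\sum_{j=1}^J\frac1{\ell_j}\le6.
\end{equation}
Define arithmetic functions $f_J,f_{J-1},\dots,f_0$ by
\[
f_J(k)=a_k,\qquad f_{j-1}(k)=\frac1{\ell_j}\sum_{\substack{p\in\CP_j\\p\mid k}}f_j(k/p).
\]

Fix a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $1\le j<J$, let
\[
W_j(u)=\psi\Big(\frac u{L_j}\Big)\psi\Big(\frac{3L_j^2-u}{L_j}\Big),\qquad w_j(k)=W_j(\log(T/k)).
\]
The function $W_j$ is supported in $[0,3L_j^2]$ and equals $1$ on $[L_j,2L_j^2]$. We also put $w_J=w$. Finally, for $1\le j\le J$, let
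\[
D_j(t)=\sum_k\frac{f_j(k)w_j(k)}{k^{1/2+it}},\qquad
P_j(t)=\frac1{\ell_j}\sum_{p\in\CP_j}\frac1{p^{1/2+it}}.
\]
Each $D_j$ has length at most $T$, and $D_J=D$.

Write $D_j(t)P_j(t)=\sum_ke_j(k)k^{-1/2-it}$. We claim that
\begin{equation}\label{eq:coeff}
e_j(k)=f_{j-1}(k)\qquad\text{whenever}\quad0\le\log(T/k)\le3L_j^{1/2}.
\end{equation}
It is enough to check that $w_j(k/p)=1$ for such $k$ and every $p\in\CP_j$ dividing $k$. For $j<J$, this holds because
\[
L_j\le\log(Tp/k)\le L_j^2+3L_j^{1/2}\le2L_j^2.
\]
For $j=J$, we have $L_J^{1/2}<(\log T)^{2/3}$ by \eqref{eq:LJ}, so that $T^{1/2}\le k/p\le T^{4/5}$. This proves \eqref{eq:coeff}.

\subsection*{Moment bounds}
Let $\omega_i(k)$ be the number of primes in $\CP_i$ that divide $k$. Since the sets $\CP_i$ are disjoint and $|a_k|\le1$, downward induction on $j$ gives $|f_j(k)|\le\prod_{j<i\le J}\omega_i(k)/\ell_i$. Expanding the square and using \eqref{eq:ell}, we find for every $y\ge1$ that
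\[
\sum_{k\le y}|f_j(k)|^2
\le y\prod_{j<i\le J}\frac1{\ell_i^2}\sum_{p,p'\in\CP_i}\frac1{[p,p']}
\le y\prod_{j<i\le J}\Big(1+\frac1{\ell_i}\Big)\le e^6y.
\]
By \eqref{eq:MV} and dyadic summation, $\|D_j\|_2\ll L_j$ for $j<J$, and $\|D_J\|_2\ll\sqrt{\log T}\le L_J^{3/2}$. Applying \eqref{eq:MV} to $P_j^2$, which has length at most $T^{1/2}$, gives $\|P_j\|_4^4\ll\ell_j^{-2}$. In all cases, then,
\begin{equation}\label{eq:norms}
\|D_j\|_2\ll L_j^2,\qquad\|P_j\|_4\ll1\qquad(1\le j\le J).
\end{equation}

\subsection*{Propagating smallness}
For $1\le j<J$, let $K_j(\tau)=\frac1{2\pi}\int W_j(u)e^{-iu\tau}\dee u$. Fourier inversion gives $w_j(k)=\int K_j(\tau)(T/k)^{i\tau}\dee\tau$. Since $3L_j^2=3L_{j+1}^{1/2}$, relation \eqref{eq:coeff} shows that $e_{j+1}=f_j$ on the support of $w_j$. We thus have the exact identity
\begin{equation}\label{eq:filter}
D_j(t)=\int_\R K_j(\tau)T^{i\tau}D_{j+1}(t+\tau)P_{j+1}(t+\tau)\dee\tau.
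\end{equation}
We have $\int|W_j|\ll L_j^2$, and $\int|W_j^{(r)}|\ll_rL_j^{1-r}$ for $r\ge1$. Hence $K_j(\tau)\ll_r\min\{L_j^2,L_j^{1-r}|\tau|^{-r}\}$. Taking $r=2$ and $r=41$, respectively, we obtain
\begin{equation}\label{eq:kernel}
\int_\R|K_j(\tau)|\dee\tau\ll L_j,\qquad
\int_{|\tau|>L_j^{-1/2}}|K_j(\tau)|\dee\tau\ll L_j^{-20}.
\end{equation}

Define $\CG_1=\CG$ and $\CG_{j+1}=\CG_j+[-L_j^{-1/2},L_j^{-1/2}]$. For large $L_1$ we have $\sum_jL_j^{-1/2}\le1$. So every $\CG_j$ lies in $[T-1,2T+1]$, and $|D_J|\le T^{-c}$ on $\CG_J$ by the definition of $\CG$. Put
\[
\varepsilon_j=\frac1T\int_{\CG_j}|D_j(t)|\dee t.
\]
Two applications of the Cauchy--Schwarz inequality, together with \eqref{eq:norms}, give
\begin{equation}\label{eq:product}
\frac1T\int_{\CG_j}|D_jP_j|\dee t
\le\varepsilon_j^{1/2}\bigg(\frac1T\int_{\CG_j}|D_j||P_j|^2\dee t\bigg)^{1/2}
\ll\varepsilon_j^{1/2}L_j.
\end{equation}
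We now show by downward induction that
\begin{equation}\label{eq:small}
\varepsilon_j\le L_j^{-6}\qquad(1\le j\le J).
\end{equation}
For $j=J$, we have $\varepsilon_J\le2T^{-c}$, which suffices by \eqref{eq:LJ}. Suppose that $j<J$ and that \eqref{eq:small} holds for $j+1$. Take absolute values in \eqref{eq:filter} and integrate over $t\in\CG_j$. When $|\tau|\le L_j^{-1/2}$, the point $t+\tau$ lies in $\CG_{j+1}$ and we use \eqref{eq:product}. For the remaining $\tau$, we use the bound $\|D_{j+1}P_{j+1}\|_1\ll L_{j+1}^2$, which follows from \eqref{eq:norms}. By \eqref{eq:kernel},
\[
\varepsilon_j\ll L_j\varepsilon_{j+1}^{1/2}L_{j+1}+L_j^{-20}L_{j+1}^2\le L_j^{-7}+L_j^{-12}.
\]
The implied constant is absolute, so $\varepsilon_j\le L_j^{-6}$ provided that $L_1$ is large enough. This proves \eqref{eq:small}.

We use \eqref{eq:product} and \eqref{eq:small} with $j=1$ on the set $\CG$, and H\"older's inequality with \eqref{eq:norms} on the set $\CE$. The result is
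\begin{equation}\label{eq:upper}
\frac1T\int_T^{2T}|D_1P_1|\dee t\ll L_1^{-2}+L_1^2\Big(\frac{|\CE|}T\Big)^{1/4}.
\end{equation}

\subsection*{A lower bound}
The mean square bound for $f_1$ gives $\sum_{k\le T}|f_1(k)|/\sqrt k\ll\sqrt T$, and so $\sum_k|e_1(k)|/\sqrt k\ll_{L_1}\sqrt T$. Moreover, \eqref{eq:coeff} with $j=1$ applies whenever $\phi(2\pi k/T)\ne0$. Lemma \ref{lem:phase} therefore yields
\begin{equation}\label{eq:test}
\int_T^{2T}\phi(t/T)e^{i\vartheta(t)}D_1(t)P_1(t)\dee t
=2\pi e^{i\pi/4}\sum_kf_0(k)\phi(2\pi k/T)+O_{L_1}(1).
\end{equation}

By construction, $f_0(k)=\sum_{mn=k}b_ma_n$, where $b_m=(\ell_1\cdots\ell_J)^{-1}$ if $m=p_1\cdots p_J$ with $p_j\in\CP_j$ for all $j$, and $b_m=0$ otherwise. Note that $\sum_mb_m/m=1$. Also, $b_m\ne0$ implies that $m\le T^{1/4}\exp(2L_{J-1}^2)\le T^{1/3}$.

Our hypothesis and partial summation give $\sum_na_n\phi(n/y)=(\kappa\int\phi+o(1))y$ as $y\to\infty$. We apply this with $y=T/(2\pi m)$, which tends to infinity uniformly over the support of $b_m$. Since $b_m\ge0$, we obtain
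\[
\sum_kf_0(k)\phi(2\pi k/T)=\Big(\kappa\int\phi+o(1)\Big)\frac T{2\pi}.
\]
As $|\phi(t/T)e^{i\vartheta(t)}|\le1$, relation \eqref{eq:test} implies for large $T$ that
\[
\frac1T\int_T^{2T}|D_1P_1|\dee t\ge\frac{|\kappa|}3.
\]
We now fix $L_1$ so large that the first term in \eqref{eq:upper} contributes at most $|\kappa|/6$. It follows that $|\CE|\gg|\kappa|^4L_1^{-8}T$. This is \eqref{eq:goal}, and Theorem \ref{thm:mean} is proved.

\section{Sifted coefficients}

Under \eqref{eq:sifted}, we can test $D$ directly against a sum over sifted integers. The product of the two polynomials may have mean square as large as $\log T$, but averaging it over an interval of bounded length removes this factor.

\begin{proof}[Proof of Theorem \ref{thm:sifted}]
Implied constants may now depend on $F$, $\delta$ and $\eta$. Let $y=T^{1/20}$ and
\[
\mathcal R=\{r\in\N:y<r\le y^2,\ P^-(r)>r^\eta\}.
\]
Let $S(x)$ be the sum in \eqref{eq:sifted}. For every fixed $z$, all but finitely many of the integers counted there have $P^-(n)>z$. Thus $S(x)=o(x)$ by the sieve of Eratosthenes. Partial summation and \eqref{eq:sifted} now give
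\begin{equation}\label{eq:diagonal}
\sum_{r\in\mathcal R}\frac{|a_r|}r\ge\int_y^{y^2}\frac{S(x)}{x^2}\dee x-\frac{S(y)}y\gg1.
\end{equation}
Let $\mathcal S$ be the set of positive integers all of whose prime factors lie in $(y^\eta,y^2]$. It contains every divisor of every element of $\mathcal R$, and Mertens' theorem gives
\begin{equation}\label{eq:mertens}
\sum_{v\in\mathcal S}\frac1v=\prod_{y^\eta<p\le y^2}\Big(1-\frac1p\Big)^{-1}\ll1.
\end{equation}

Choose $\xi_r$ of modulus $1$ such that $\xi_ra_r=|a_r|$, and set
\[
Q(t)=\sum_{r\in\mathcal R}\frac{\xi_r}{r^{1/2-it}},\qquad
Z(t)=\frac12\int_{-1}^1D(t+\tau)Q(t+\tau)\dee\tau.
\]
Write $h(x)=(\sin x)/x$, with $h(0)=1$. We expand $Z$ and put $n=ku$, $r=kv$ with $(u,v)=1$. This gives
\[
Z(t)=\sum_{(u,v)=1}z_{u,v}(u/v)^{-it},\qquad
z_{u,v}=\frac{h(\log(u/v))}{\sqrt{uv}}\sum_{k:\,kv\in\mathcal R}\frac{a_{ku}w(ku)\xi_{kv}}k.
\]
The coefficient $z_{u,v}$ vanishes unless $u\le T^{9/10}$, $v\le T^{1/10}$ and $v\in\mathcal S$. Each $k$ in the inner sum also belongs to $\mathcal S$, so that sum is $O(1)$ by \eqref{eq:mertens}. Since $h(x)^2\ll1/(1+x^2)$, we deduce that
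\[
\sum_{u,v}|z_{u,v}|^2\ll\sum_{v\in\mathcal S}\frac1v\sum_{u\ge1}\frac1{u(1+\log^2(u/v))}\ll1.
\]
If $u/v$ and $u'/v'$ are distinct fractions occurring in $Z$, then $uv'$ and $u'v$ are distinct integers not exceeding $T$. The frequencies of $Z$ are therefore at least $1/T$ apart, and \eqref{eq:MV} gives
\begin{equation}\label{eq:Z}
\|Z\|_2\ll1.
\end{equation}

For $u\ne v$, we have $|\log(u/v)|\ge1/(2v)\gg T^{-1/10}$. In addition, $\sum_{u,v}|z_{u,v}|\ll T^{1/2}$. Integrating term by term, and noting that $w=1$ on $\mathcal R$, we find that
\[
\int_T^{2T}Z(t)\dee t=Tz_{1,1}+O(T^{3/5})=T\sum_{r\in\mathcal R}\frac{|a_r|}r+O(T^{3/5}).
\]
By \eqref{eq:diagonal}, this has modulus $\gg T$.

On the other hand, $\|Q\|_2\ll1$ by \eqref{eq:MV} and \eqref{eq:mertens}. The definition of $\CG$ then shows that $\int_\CG|Z|\dee t\ll T^{1-c}$. Hence, by \eqref{eq:Z} and the Cauchy--Schwarz inequality,
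\[
T\ll\int_\CE|Z(t)|\dee t\ll\sqrt{T|\CE|}.
\]
This gives \eqref{eq:goal} and completes the proof.
\end{proof}

\end{document}
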